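\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Primes with prescribed binary digits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's asymptotic formula for the number of
primes $p<2^n$ with $r$ binary digits prescribed in arbitrary positions.
It covers $r\le n/(\log n)^3$, hence the original range
$r<c(n/\log n)^{4/7}$, and the only zero-free region it needs is the classical
one. With the Gallagher--Iwaniec region added, the same argument handles a
positive proportion of the digits.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Summary}

Let $N=2^n$, and let $x_0,\dots,x_{n-1}$ be the binary digits of
$x=\sum_j x_j2^j<N$. Given a set $A\subset\{1,\dots,n-1\}$ of size $r$ and
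values $\alpha_j\in\{0,1\}$, put
\[
\Omega=\{0\le x<N:\ x_0=1,\ x_j=\alpha_j\text{ for }j\in A\},
\qquad |\Omega|=2^{-r-1}N.
\]

\begin{theorem}
Suppose that $n$ is large and
\[
r\le \frac{n}{(\log n)^3}. \tag{0.1}
\]
Then, with an absolute implied constant,
\[
|\{p\in\Omega:\ p\text{ prime}\}|
=\Big(1+O\Big(\frac{r+\log n}{n}\Big)\Big)\,2^{-r}\frac N{\log N}. \tag{0.2}
\]
\end{theorem}

This contains the main theorem of Bourgain \cite{B1}, where
$r<c(n/\log n)^{4/7}$. Harman and K\'atai \cite{HK} had earlier reached
$r<c\sqrt n/\log n$. Bourgain later obtained the range $r<cn$ in \cite{B2},
which is the work closest to ours, and Swaenepoel \cite{S} extended that result
to every base. We recover the range $r<cn$ in \S5, which is not needed for the
Theorem.

In both \cite{B1} and \cite{B2}, each major arc is expanded in primitive
characters and Ramanujan sums. The characters are sorted into good and bad ones
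according to their zeros, and the bad ones are summed over the multiples of
square-free numbers in $\Omega$. These steps can be avoided. Let $B$ be a power
of $2$ that bounds the major arc denominators. Multiplication by $B$ sends every
major arc close to a fraction $\xi=a/q$ with $q$ odd, and all the arcs with the
same $\xi$ are accounted for by a single local average
\[
\Lambda_\xi(x)=\frac1Y\sum_{y=1}^{Y}\Lambda(x+By)\,e(y\xi). \tag{0.3}
\]
On odd integers, $\Lambda_0$ is close to $2$, and this is the main term. The
other averages are $O(n^{15}q^{-1/3})$, a bound that uses no zero-free region.
Translation by $Bh$ essentially multiplies $\Lambda_\xi$ by $e(-h\xi)$, so
averaging over the free digits gains a product of cosines, which overcomes the
factor $n^{15}$. A zero-free region is therefore needed only for the modulus
$B$, where it has only to save a power of $n$.

We quote four textbook results: Vinogradov's estimate (1.4), the explicit
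formula (2.1), a density estimate (2.2) that may lose powers of the logarithm,
and the classical zero-free region (4.1). The Gallagher--Iwaniec region and the
log-free density estimate, both quoted in \cite{B1} and \cite{B2}, play no part
in the proof of the Theorem. Nor do the zero-free half-planes announced in 2026
(see \cite{O}, \cite{Ba}).

Several ideas are borrowed. The bounds on cosine products in \S3 and \S5,
including the choice of a block of digits adapted to $q$, are variants of
Lemmas 1--4 of \cite{B2}. They are proved here in full, with one count, (3.2),
replacing the first three. The use of a long gap in $A$ comes from \cite{HK}.
The absence of exceptional zeros modulo $2^m$ is used there and in \cite{Gr}.
The bound (2.3) is proved by Hoheisel's method and is a crude relative of
\cite[Theorem 7]{G1}. Our contribution is the reduction to the averages (0.3).

Throughout, $n$ is large, implied constants are absolute, $e(t)=e^{2\pi it}$,
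$\|t\|$ is the distance from $t$ to $\mathbb Z$, and $\E$ is the average over
$\Omega$. For a finite set $D$ of non-negative integers put
\[
P_D(\theta)=\prod_{j\in D}|\cos\pi2^j\theta|.
\]
This is the modulus of the average of $e(h\theta)$ over the integers
$h=\sum_{j\in D}h_j2^j$ with $h_j\in\{0,1\}$. Our aim is the estimate
\[
\E[\Lambda]=2+O(1/n). \tag{0.4}
\]

\section{Removing the Minor Arcs}

In \S1 and \S2 the set $A$ is arbitrary. Let $1\le m\le n/50$ be an integer, to
be chosen in \S4, and set
\[
B=2^m,\qquad Y=N/B^3,\qquad H=BY=N/B^2 .
\]
Let $\F\subset\mathbb R/\mathbb Z$ consist of the reduced fractions $a/q$ with
$q\le B$ odd, including $0$. It has at most $B^2$ points, and they are
$B^{-2}$-separated. Define $\Lambda_\xi$ by (0.3) and put
\[
S(\theta)=\sum_{k\le 2N}\Lambda(k)e(k\theta),\quad
K(t)=\frac1Y\sum_{y=1}^Ye(yt),\quad
M(\theta)=\sum_{\xi\in\F}K(\xi-B\theta).
\]
For $1\le x<N$, orthogonality gives
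\[
\Lambda(x)-\sum_{\xi\in\F}\Lambda_\xi(x)
=\int_0^1S(\theta)\big(1-M(\theta)\big)e(-x\theta)\,d\theta. \tag{1.1}
\]
We claim that, for every $\theta$,
\[
S(\theta)\big(1-M(\theta)\big)\ll n^4NB^{-1/2}. \tag{1.2}
\]

Let $\xi_0$ be a point of $\F$ nearest to $B\theta$. Every other point is at
distance at least $\frac12B^{-2}$ from $B\theta$. Since $|K(t)|\le1/(2Y\|t\|)$,
these points contribute at most $B^4/Y\le1/B$ to $M(\theta)$. So
\[
M(\theta)=K(\xi_0-B\theta)+O(1/B), \tag{1.3}
\]
and in particular $M(\theta)\ll1$. By Dirichlet's theorem there is a reduced
fraction $a/q$ with $q\le N/B$ and $|\theta-a/q|\le B/(qN)$.

Vinogradov's estimate \cite[Ch.~25]{D} states that if $(a,q)=1$ and
$|\theta-a/q|\le q^{-2}$, then
\[
\sum_{k\le X}\Lambda(k)e(k\theta)
\ll\big(Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2}\big)(\log X)^4. \tag{1.4}
\]
This gives (1.2) when $q>B$. When $q\le B$, every power of $2$ dividing $q$
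divides $B$, so $Ba/q\in\F$. Hence $\|\xi_0-B\theta\|\le B^2/N=1/(BY)$. As
$K(t)=1+O(Y\|t\|)$, it follows from (1.3) that $1-M(\theta)\ll1/B$, and the
trivial bound $S(\theta)\ll nN$ again gives (1.2).

Let $D_0=\{1,\dots,n-1\}\setminus A$, so that
$|\E[e(-x\theta)]|=P_{D_0}(\theta)$. Averaging (1.1) over $\Omega$, we obtain
\[
\E[\Lambda]=\sum_{\xi\in\F}\E[\Lambda_\xi]+O\big(n^4B^{-1/2}U\big),
\qquad U=N\int_0^1P_{D_0}(\theta)\,d\theta. \tag{1.5}
\]

\section{Major Arc Averages}

Let $\chi$ be a character modulo $d$. Put $\delta_\chi=1$ if $\chi$ is the
principal character $\chi_0$, and $\delta_\chi=0$ otherwise. Let
$\rho=\beta+i\gamma$ run over the zeros of $L(s,\chi)$ with $0<\beta<1$, counted
with multiplicity. They are symmetric about the line $\beta=\frac12$. For
$2\le T\le X$ we have the explicit formula \cite[Proposition 5.25]{IK}
\[
\sum_{k\le X}\Lambda(k)\chi(k)=\delta_\chi X
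-\sum_{|\gamma|\le T}\frac{X^\rho-1}{\rho}
+O\Big(\frac XT(\log dX)^2\Big). \tag{2.1}
\]
For $T\ge2$ and $\frac12\le\sigma\le1$ we have the density estimate
\cite[Theorem 12.1]{M}
\[
\sum_{\chi\bmod d}|\{\rho:\ \beta\ge\sigma,\ |\gamma|\le T\}|
\ll(dT)^{3(1-\sigma)}(\log dT)^{14}. \tag{2.2}
\]

Fix an odd $x$ with $1\le x<N$ and a fraction $\xi=a/q\in\F$. Take
$d=Bq\le B^2$ and $T=B^5$. Let $\eta(d)$ be the least value of $1-\beta$ over
all $\chi$ modulo $d$ and all zeros with $|\gamma|\le T$. Writing
\[
\Delta(\chi)=\sum_{x<k\le x+H}\Lambda(k)\chi(k)-\delta_\chi H,
\]
we first show that
\[
\frac1H\sum_{\chi\bmod d}|\Delta(\chi)|
\ll n^{15}H^{-\eta(d)/2}+\frac{n^2}B. \tag{2.3}
\]

Replacing $x$ by $x_*=\max(x,T)$ changes $\Delta(\chi)$ by $O(nT)$, and
$T\le N/T$. So (2.1) gives
\[
\Delta(\chi)=-\sum_{|\gamma|\le T}\int_{x_*}^{x_*+H}t^{\rho-1}\,dt+O(n^2N/T).
\]
With $b=\max(\beta,\frac12)$, the integral has modulus at most
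$\int_0^Ht^{b-1}dt\le2H^b$. By the symmetry of the zeros, and since
$dN/T\le H/B$, the left side of (2.3) is
\[
\ll\sum_{\chi\bmod d}\ \sum_{\beta\ge1/2,\ |\gamma|\le T}H^{\beta-1}
+\frac{n^2}{B}.
\]
Split these zeros into at most $n$ groups $\sigma\le\beta<\sigma+1/n$, where
$\frac12\le\sigma\le1-\eta(d)$. We have $H^{1/n}\le2$ and
$(dT)^3\le B^{21}\le H^{1/2}$. So by (2.2) each group contributes
$\ll n^{14}H^{-(1-\sigma)/2}\le n^{14}H^{-\eta(d)/2}$. This proves (2.3).

Now define $w(x+By)=e(ya/q)$ for $y\in\mathbb Z$, and $w(k)=0$ for
$k\not\equiv x\pmod B$. This function has period $d$. For $(k,d)=1$ we
therefore have $w(k)=\sum_{\chi\bmod d}c_\chi\chi(k)$, where
\[
c_\chi=\frac1{\phi(d)}\sum_{y\bmod q}\bar\chi(x+By)\,e(ya/q).
\]
Factor $\chi=\chi'\chi''$ with $\chi'$ modulo $B$ and $\chi''$ modulo $q$, and
let $Ba'\equiv a\pmod q$. On substituting $z=x+By$, the sum over $y$ becomes a
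factor of modulus $1$ times the Gauss sum
$\sum_{z\bmod q}\bar\chi''(z)e(a'z/q)$. As $(a',q)=1$, this has modulus at most
$\sqrt q$, whether or not $\chi''$ is primitive \cite[Ch.~9]{D}. Thus
\[
|c_\chi|\le\frac{2\sqrt q}{B\phi(q)}\ll B^{-1}q^{-1/3}.
\]
The prime powers $k\le2N$ with $(k,d)>1$ have total weight
$\sum\Lambda(k)\ll n^2$, so
\[
\Lambda_\xi(x)=\frac BH\sum_{x<k\le x+H}\Lambda(k)w(k)
=Bc_{\chi_0}+\frac BH\sum_{\chi\bmod d}c_\chi\Delta(\chi)+O(n^2/Y).
\]
Note that $Y\ge B$, and that $Bc_{\chi_0}=2$ if $q=1$. Hence (2.3) gives, for
all odd $x<N$,
\begin{align*}
\Lambda_0(x)&=2+O\big(n^{15}H^{-\eta(B)/2}+n^2/B\big), \tag{2.4}\\
\Lambda_{a/q}(x)&\ll n^{15}q^{-1/3}. \tag{2.5}
\end{align*}
In (2.5) we used only that $\eta(d)\ge0$.

It remains to average over $\Omega$ when $\xi\ne0$. Put
\[
n'=\lfloor n/2\rfloor,\qquad D_1=\{0\le j<n':\ j+m\notin A\}.
\]
Write $x\in\Omega$ as $x'+Bh$, where $h=\sum_{j\in D_1}x_{j+m}2^j<\sqrt N$. If
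$x$ is uniform on $\Omega$, then $x'$ and $h$ are independent, $x'$ is odd, and
the digits of $h$ in $D_1$ are uniform and independent. Shifting $y$ by $h$ in
(0.3) changes $2h$ terms, so
\[
\Lambda_\xi(x'+Bh)=e(-h\xi)\Lambda_\xi(x')+O(n\sqrt N/Y).
\]
Averaging over $h$ first and then using (2.5), we get
\[
\E[\Lambda_{a/q}]\ll n^{15}q^{-1/3}P_{D_1}(a/q)+n\sqrt N/Y. \tag{2.6}
\]
The last term, summed over $\F$, is at most $nB^5N^{-1/2}\le n/B$. So (1.5),
(2.4) and (2.6) give
\[
\E[\Lambda]-2\ll n^4B^{-1/2}U+n^{15}V+n^{15}H^{-\eta(B)/2}+n^2/B, \tag{2.7}
\]
where
\[
V=\sum_{a/q\in\F,\ q>1}q^{-1/3}P_{D_1}(a/q).
\]
The quantities $U$ and $V$ do not involve primes. They are bounded in \S3.

\section{Estimates for Cosine Products}

For a run of consecutive integers $I=\{j,\dots,j+g-1\}$, summing a geometric
series gives
\[
P_I(\theta)=\Big|2^{-g}\sum_{0\le h<2^g}e(2^jh\theta)\Big|
\le\min\Big(1,\frac1{2^{g+1}\|2^j\theta\|}\Big). \tag{3.1}
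\]
Let $D$ be obtained by deleting $\nu$ points from $\{0,\dots,\ell-1\}$. It is a
disjoint union of at most $\nu+1$ runs, of lengths $g_i\ge1$ say. We claim that
every $2^{-\ell}$-separated set $\Theta\subset\mathbb R/\mathbb Z$ satisfies
\[
\sum_{\theta\in\Theta}P_D(\theta)\le2^\nu\prod_i(2g_i)\le(4\ell)^{\nu+1}.
\tag{3.2}
\]

To see this, take $\theta\in[0,1)$ and a run $I$ as above. Let $u$ be the
integer formed by the binary digits of $\theta$ in places $j+1,\dots,j+g$ after
the point, and put $v=\min(u,2^g-1-u)$. Then $2^g\|2^j\theta\|\ge v$, so
$P_I(\theta)\le1/(1+v)$ by (3.1). The sum of this bound over $0\le u<2^g$ is
\[
2\sum_{k=1}^{2^{g-1}}\frac1k\le2g .
\]
Different runs use disjoint sets of places, and $\nu$ of the first $\ell$ places
are used by no run. Distinct points of $\Theta$ differ in at least one of the
first $\ell$ places. Summing over all strings of $\ell$ digits now gives (3.2).

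Apply (3.2) with $D=D_0$, $\ell=n$, $\nu=r+1$ and
$\Theta=\{\theta+k/N:0\le k<N\}$, and integrate over $\theta\in[0,1]$. The
result is
\[
U\le(4n)^{r+2}. \tag{3.3}
\]

We turn to $V$, assuming (0.1). For $1\le\ell\le n'$, the interval $[0,n')$
contains at least $n/(5\ell)$ disjoint blocks of $\ell$ consecutive integers. At
most $r$ of its integers lie outside $D_1$. So one of these blocks, $J$ say,
satisfies
\[
|J\setminus D_1|\le5r\ell/n. \tag{3.4}
\]

For $1\le t\le m$, let $\F_t$ be the set of $a/q\in\F$ with $2^{t-1}<q\le2^t$,
and let $V_t$ be its contribution to $V$. Take $J=[j,j+\ell)$ as in (3.4) with
$\ell=2t$, and put $D=(D_1\cap J)-j$. Then $P_{D_1}(\xi)\le P_D(2^j\xi)$. The
set $\F_t$ is $2^{-2t}$-separated, and multiplication by $2^j$ permutes it
because its denominators are odd. By (3.2) and (0.1),
\[
V_t\ll2^{-t/3}(4n)^{1+10rt/n}\ll n2^{-t/6}. \tag{3.5}
\]

We use this for $t>t_0=\lfloor(\log n)^2\rfloor$. For the remaining fractions
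take $\ell=4t_0$. The right side of (3.4) is then less than $1$, so
$J\subset D_1$. Since $\|2^ja/q\|\ge1/q$ for odd $q>1$, (3.1) gives
$P_{D_1}(a/q)\le q2^{-4t_0}$. There are at most $2^{2t_0}$ fractions with
$1<q\le2^{t_0}$, so together they contribute at most $2^{-t_0}$. Therefore
\[
V\ll n2^{-t_0/6}\ll n^{-16}. \tag{3.6}
\]

\section{End of the Proof}

Assume (0.1) and choose $m=\lfloor n(\log n)^{-3/2}\rfloor$. Since
$(r+2)\log4n\ll n(\log n)^{-2}$, (3.3) gives $U\le B^{1/4}$. With (3.6), this
shows that the first, second and fourth terms on the right of (2.7) are
$O(1/n)$.

For the third term we use the classical zero-free region
\cite[Chs.~13, 14]{D}. For $\chi$ modulo $d$, every zero satisfies
\[
1-\beta\gg\frac1{\log\big(d(|\gamma|+2)\big)}, \tag{4.1}
\]
except possibly a real zero when $\chi$ is real and non-principal. A real
character modulo $B=2^m$ is induced by a character modulo $8$, because every
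$k\equiv1\pmod8$ is a square modulo $2^m$. So the exception concerns only three
fixed $L$-functions. These do not vanish at $s=1$, and hence their real zeros
are bounded away from $1$. As $T=B^5$, it follows that $\eta(B)\gg1/m$, and so
\[
H^{-\eta(B)/2}\le\exp\big(-c_1(\log n)^{3/2}\big)\ll n^{-16}
\]
for an absolute $c_1>0$. Thus (2.7) gives (0.4), that is,
\[
\sum_{k\in\Omega}\Lambda(k)=\big(1+O(1/n)\big)2^{-r}N. \tag{4.2}
\]

Finally, discard from $\Omega$ the integers below $2^{-r}N/n^2$ and the powers
$p^i$ with $i\ge2$. There are $O(2^{-r}N/n^2)$ of these, so their effect on
(4.2) and on (0.2) is within the error terms. Every remaining prime has
$\log p=\log N+O(r+\log n)$. Dividing (4.2) by $\log N$ gives (0.2), and the
Theorem is proved. \qed

\section{A Positive Proportion of the Digits}

We now show that (0.4) holds for $r\le cn$, where $c>0$ is a small absolute
constant. This is the result of \cite{B2}. We keep the weight $\Lambda$, since
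in this range $\log p$ need not be asymptotic to $\log N$ on $\Omega$. Take
$m=\lfloor n/50\rfloor$ in (2.7). The fourth term is negligible, and we bound
the other three.

Iwaniec \cite{I}, sharpening Gallagher \cite{G2}, proved that for $\chi$ modulo
$B=2^m$ and $T\ge3$, the zeros with $|\gamma|\le T$ satisfy
\[
1-\beta\gg(\log BT\cdot\log\log BT)^{-3/4},
\]
with the same possible exception as in (4.1). Treating the exception as in \S4,
we get $\eta(B)\gg(n\log n)^{-3/4}$. So the third term of (2.7) is $O(1/n)$.

Since $2g\ll2^{g/200}$, the middle expression in (3.2) is at most
$C^{\nu+1}2^{\ell/200}$ for an absolute $C$. For small $c$, the proofs of (3.3)
and (3.5) therefore give
\[
U\le C^{r+2}N^{1/200}\ll N^{1/150},\qquad
V_t\ll2^{-t/3}C^{10ct}2^{t/100}\ll2^{-t/6}.
\]
As $B^{-1/2}\ll N^{-1/100}$, the first term of (2.7) is $O(1/n)$. Also
$\sum_{t>t_1}V_t\ll n^{-16}$ for $t_1=\lceil100\log_2n\rceil$. Only $O(n^{200})$
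fractions remain in $V$, so it suffices to prove that
\[
P_{D_1}(\xi)\le e^{-\sqrt n}\qquad
\text{for }\xi=a/q\in\F,\quad 1<q\le2^{t_1}. \tag{5.1}
\]

Consider the disjoint blocks of \S3 with $\ell=2t_1$. At least half of them,
hence at least $n/(20t_1)$, have at most $\nu=\lfloor20ct_1\rfloor$ points
outside $D_1$. For small $c$ we have $\nu<t_1$ and $2^\nu\le n^{1/10}$. The
quantity $\|2^j\xi\|$ is always at least $2^{-t_1}$, and as long as it is below
$\frac14$ it doubles when $j$ increases by $1$. So the upper half of such a
block contains some $j$ with $\|2^j\xi\|\ge\frac14$. One of $j,j-1,\dots,j-\nu$
lies in $D_1$. Calling it $i$, we have
$\|2^i\xi\|\ge2^{-\nu-2}\ge\frac14n^{-1/10}$. Taking one such factor from each
of these blocks, and using $|\cos\pi\theta|\le e^{-\|\theta\|^2}$, we obtain
\[
P_{D_1}(\xi)\le\exp\Big(-\frac{n^{4/5}}{320\,t_1}\Big).
\]
This proves (5.1), and with it (0.4) for $r\le cn$. \qed

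\end{document}
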